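\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bM}{\mathbf M}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{2D Navier--Stokes equation with cylindrical fractional noise:\\
global solutions for $H>\frac14$ and local solutions for all $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}
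\maketitle

\begin{abstract}
The Navier--Stokes equation on the 2D torus, forced by a cylindrical fractional Brownian motion, is shown to be globally well posed for every Hurst parameter $\frac14<H\le\frac12$, with moment bounds uniform in time. For $H<\frac12$ this noise is rougher than space-time white noise. For $0<H\le\frac14$, where the quadratic term no longer exists at a fixed time, we construct a local solution as the limit of smooth approximations.
\end{abstract}

\noindent{\bf MSC2020 subject classification:} 60H15, 60H17, 60G22, 35R60, 76D05.

\section{Introduction}
We study a viscous incompressible fluid on the torus $\T=\R^2/(2\pi\mathbb Z)^2$ under a random force. The velocity $v$ and the pressure $p$ obey
\begin{equation}\label{initial}
\partial_tv=\Delta v-(v\cdot\nabla)v-\nabla p+\partial_tw^H,\qquad \dv v=0,\qquad v(0)=v_0,
\end{equation}
where $w^H$ is a cylindrical fractional Brownian motion with Hurst parameter $H$. For $H\le\frac12$ the velocity is a distribution and its energy is infinite.

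When $H=\frac12$, Da Prato and Debussche \cite{DPD} obtained global solutions from an explicit invariant Gaussian measure; see also \cite{AF}. Ferrario and Olivera \cite{FO} proved global existence and uniqueness for $\frac12<H<1$, and local existence and uniqueness for $\frac7{16}<H<\frac12$. Later, Hairer and Rosati \cite{HR} gave a pathwise proof of global existence for $H=\frac12$. Their estimate allows only a logarithmic divergence, and they point out that it does not exclude explosion for a noise that is even slightly rougher. Hairer and Zhao \cite{HZ} obtained bounds uniform in time for noises as regular as white noise and of small intensity at high frequencies. For somewhat rougher noises, convex integration gives global solutions in a class where uniqueness fails \cite{LZ}. We know of no global well-posedness result for \eqref{initial} with $H<\frac12$.

We prove two results.
\begin{itemize}
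\item For $\frac14<H\le\frac12$, almost surely, every initial velocity in the critical space $\cB^{-1/2}_{44}$ gives a unique global solution. For data of finite energy all its moments are bounded uniformly in time (Theorem \ref{global}).
\item For every $0<H\le\frac12$, the solutions with regularized noise converge on a random time interval, without any counterterm (Theorem \ref{local}).
\end{itemize}
Together with \cite{FO}, the first result gives global well-posedness for $\frac14<H<1$. This is the whole range in which the quadratic term of the Stokes process exists at a fixed time (Remark \ref{sharp}). Theorem \ref{global} also covers $(-\Delta)^{\theta/2}$ applied to space-time white noise, for any $\theta<\frac12$, and so removes the restriction of \cite{HR}. Global existence for $H\le\frac14$ is left open.

The global bound is proved by duality. As in \cite{HR,HZ}, we cut the noise at a frequency that depends on the size of the solution, and as in \cite{HZ} we keep its low part as a force. We then test the equation against a solution of the adjoint Oseen equation. The second derivatives of this test function satisfy an $L^{4/3}$ bound that grows only like the square root of the drift; this adapts the estimates of Constantin \cite{Co} and Lions \cite{Li} for Leray solutions. Finally we integrate the noise along the trajectories of the large scale flow, by means of averaged fields as in \cite{CG}. The general idea of adapting stochastic objects to a large background appears in \cite{BC}.

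The local result is what subcriticality predicts. Its proof borrows the use of the Gaussian Poincar\'e inequality from \cite{LOTT,HS}, a multiplicative change of unknown from \cite{HL,ZZZ}, and a commutator from \cite{GIP}. We apply the Poincar\'e inequality directly to a nonlinear solution, so no expansion in trees is needed.

Section 2 fixes the notation. Section 3 deals with the Stokes equation and Section 4 with the bilinear term. The two theorems are proved in Section 5. The Appendix contains the estimate along trajectories.

\section{Mathematical setting}
\subsection{The spaces}
We write $\cH^r$ and $\cB^r_{pq}$ for the Sobolev and Besov spaces of divergence free fields on $\T$ with zero mean, and $\cC^r=\cB^r_{\infty\infty}$. The same norms are used for tensor fields. The $L^2(\T)$ pairing is $\la\cdot,\cdot\ra$. The symbol $\|\cdot\|_p$ always denotes the $L^p$ norm \emph{in time and space together}. The Leray projector $P$ is taken to remove the mean too.

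Fix a smooth radial function $0\le\vartheta\le1$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. For $R>0$ let $S_R$ be the Fourier multiplier $\vartheta(k/R)$. The letters $\lambda,\mu,L,N$ denote numbers in $\{1,2,4,\dots\}$. We put $\Delta_1=S_1$, $\Delta_\lambda=S_\lambda-S_{\lambda/2}$ for $\lambda\ge2$, and $f_\lambda=\Delta_\lambda f$. The operator $P\Delta_\lambda$ is the convolution with a kernel $\cK_\lambda$ such that $\int(1+\lambda|x|)|\cK_\lambda|\lesssim1$.

We split a product as $fg=f\prec g+f\succeq g$, where
\[
f\prec g=\sum_{\lambda\ge16}(S_{\lambda/16}f)\,g_\lambda,\qquad f\succeq g=\sum_\mu f_\mu\,S_{8\mu}g .
\]
For $0<a<\gamma$ one has
\begin{equation}\label{bony}
\|f\prec g\|_{\cB^{-a}_{p\infty}}\lesssim\|f\|_{L^p}\|g\|_{\cC^{-a}},\qquad
\|f\succeq g\|_{\cB^{\gamma-a}_{pq}}\lesssim\|f\|_{\cB^\gamma_{pq}}\|g\|_{\cC^{-a}} .
\end{equation}
See \cite{BCD} for these estimates, Bernstein's inequalities, Besov embeddings and the smoothing of the heat semigroup.

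\subsection{The abstract equation}
Let $A=\Delta$, $B(u,v)=P[(u\cdot\nabla)v]=P\dv(u\otimes v)$ and $\cI f(t)=\int_0^te^{(t-r)A}f(r)\,dr$. The noise is $w^H=\sum_{k\ne0}e_kb_k^H$. Here $(e_k)$ is the real trigonometric orthonormal basis of $\cH^0$, and the $b^H_k$ are independent two-sided real fractional Brownian motions. At no extra cost we allow additional roughness in space:
\begin{equation}\label{NS}
dv=\big(Av-B(v,v)\big)dt+dW,\qquad W=(-A)^{\theta/2}w^H,\qquad v(0)=v_0 .
\end{equation}
Throughout,
\[
0<H\le\tfrac12,\qquad\theta\ge0,\qquad\beta_0:=\theta+1-2H<1 .
\]
Equation \eqref{initial} is the case $\theta=0$, in which $\beta_0<\frac12$ means $H>\frac14$.

We denote by $v^N$ the solution of \eqref{NS} with $W$ and $v_0$ replaced by $S_NW$ and $S_Nv_0$. By the classical two-dimensional theory \cite{Te}, it is global and smooth in space.

Whenever $\beta_0<\frac12$, we fix parameters such that
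\begin{equation}\label{par}
\alpha>\tfrac12-H,\qquad\eta>\theta,\qquad\beta:=\eta+2\alpha<\gamma<\tfrac12,\qquad\delta:=\tfrac14-\tfrac\beta2 .
\end{equation}
Then $\beta>\beta_0$ and $0<\alpha<\frac14$. Implicit constants depend only on the exponents involved.

\section{The Stokes equation}
Let $z(t)=\int_0^te^{(t-r)A}dW(r)$. The law of $z$ is invariant under translations of $\T$. In particular, its Fourier coefficients satisfy $\E[\hat z(t,k)\otimes\hat z(r,l)]=0$ unless $k+l=0$. For piecewise $C^1$ functions $f$ of compact support we use the formula (see \cite{PT})
\begin{equation}\label{spec}
\E\Big|\int f\,db^H\Big|^2=c_H\int_\R|\hat f(\sigma)|^2|\sigma|^{1-2H}d\sigma .
\end{equation}

\begin{proposition}\label{stokes}
We have $\E|\hat z(t,k)|^2\lesssim|k|^{2\beta_0-2}$, uniformly in $t$. For $a>\beta_0$ and $m<\infty$, the process $z$ is bounded in $L^m(\Omega;C([n,n+1];\cC^{-a}))$ uniformly in $n\in\mathbb N$, and $z-S_Nz=O(N^{-\epsilon})$ in these norms for some $\epsilon>0$.
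\end{proposition}
\begin{proof}
For $f(r)=e^{-|k|^2(t-r)}1_{[0,t]}(r)$ we have $|\hat f(\sigma)|\lesssim(|\sigma|+|k|^2)^{-1}$, so \eqref{spec} gives the first bound. The equation for $z$ gives $\E|\hat z(t,k)-\hat z(r,k)|^2\lesssim|k|^6|t-r|^{2H}$ when $|t-r|\le1$. The other claims follow by interpolating these two bounds and using Gaussian moments, Besov embedding and Kolmogorov's criterion.
\end{proof}

We also need to integrate the noise along curves. Let $\rho$ be a vector field, continuous in time with values in $C^\infty(\T)$. For $C^1$ paths $f$ and $X$ in $\R^2$ we define
\begin{equation}\label{curve}
\int_r^tf\cdot\rho(d\tau,X):=\big[f\cdot\rho(\tau,X)\big]_r^t-\int_r^t\big(f'\cdot\rho+f\cdot(X'\cdot\nabla)\rho\big)(\tau,X)\,d\tau .
\end{equation}
If $\rho$ is $C^1$ in time, this equals $\int f\cdot(\partial_t\rho)(\tau,X)\,d\tau$. By approximation, identities for these integrals need only be checked in that case.

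\begin{lemma}\label{lines}
Let $\alpha>\frac12-H$ and $\eta>\theta$. For each $n$ there is a random variable $K$, with all moments bounded uniformly in $n$, such that
\begin{equation}\label{line}
\Big|\int_IS_\lambda W(d\tau,x+\tau c)\Big|\le K\lambda^{1+\eta}|I|^{1/2}\big(|I|^{-1}+\lambda|c|\big)^\alpha
\end{equation}
for all $\lambda$, all $x,c\in\R^2$ and all intervals $I\subset[n,n+1]$.
\end{lemma}
\begin{proof}
The increments of $W$ are stationary, so we may take $n=0$. The Fourier transform of $e^{i\omega\tau}1_I(\tau)$ is bounded by $C\min(|I|,|\sigma-\omega|^{-1})$. Hence \eqref{spec} gives
\[
\E\Big|\int_Ie^{i\omega\tau}db^H\Big|^2\lesssim|I|^{2H}+|I||\omega|^{1-2H}.
\]
Fix $\lambda$ and $\mu$, and consider the set of $(I,x,c)$ with $x\in\T$ and $\mu\le|I|^{-1}+\lambda|c|\le2\mu$. Summing over $|k|\le2\lambda$ with $\omega=k\cdot c$, we find that on this set the integral in \eqref{line} is Gaussian with standard deviation at most $C\lambda^{1+\theta}|I|^{1/2}\mu^{1/2-H}$. This is smaller than $\lambda^{1+\eta}|I|^{1/2}\mu^\alpha$ by a factor $C(\lambda\mu)^{-\epsilon}$.

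Let $K'=\|W\|_{C^{H/2}([0,1];\cH^{-3})}$, which has all moments. By \eqref{curve}, the integral is $\frac H2$-H\"older in $x$, $c$ and the endpoints of $I$, with constant $CK'(\lambda\mu)^C$. So there is a net of $C(\lambda\mu)^{C'}$ points of our set that determines it up to an error $K'\mu^{-1}\lesssim K'|I|^{1/2}$. For $a\ge1$, the probability that \eqref{line} with $K=a$ fails at a point of one of the nets is at most
\[
C\sum_{\lambda,\mu}(\lambda\mu)^{C'}\exp\big(-a^2(\lambda\mu)^{2\epsilon}/C\big)\lesssim e^{-a^2/2C}.\qedhere
\]
\end{proof}

Since $S_R$ is a convolution with a kernel bounded in $L^1$, the bound \eqref{line} holds also for $S_RW$, with constant $CK$ uniformly in $R$.

\section{The bilinear term}
Define
\[
\Theta^N=B(S_Nz,S_Nz),\qquad y^N=-\cI\Theta^N,\qquad\zeta^N=S_Nz+y^N,\qquad G^N=B(\zeta^N,\zeta^N)-\Theta^N .
\]
The term $\Theta^N$ is the one studied in \cite{FO}. We go one step further in the expansion.

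\begin{proposition}\label{bil}
Let $\beta_0<\beta<\frac12$ and $I=[n,n+1]$. Almost surely, $(\zeta^N,\Theta^N,G^N)$ converges to a limit $(\zeta,\Theta,G)$ in
\begin{equation}\label{data}
C(I;\cC^{-\beta})\times L^4(I;\cC^{-1-2\beta})\times L^4(I;\cC^{-1-\beta}).
\end{equation}
The supremum over $N$ of the norms has all moments, bounded uniformly in $n$.
\end{proposition}
\begin{proof}
Take $a\in(\beta_0,\beta)$. We first prove bounds uniform in $N$ and $t$, dropping $N$ from the notation. For $k\ne0$ the coefficient $\hat\Theta(t,k)$ is in the second Wiener chaos. Since $4-4a>2$,
\[
\E|\hat\Theta(t,k)|^2\lesssim|k|^2\sum_{l\ne0,k}|l|^{2a-2}|k-l|^{2a-2}\lesssim|k|^{4a}.
\]
Minkowski's inequality then gives $\E|\hat y(t,k)|^2\lesssim|k|^{4a-4}$.

The $k$-th coefficient of $y\otimes z$ is $\sum_l\hat y(t,k-l)\otimes\hat z(t,l)$. The $\hat z(t,l)$ are orthogonal, so its component in the third chaos has second moment at most
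\[
C\sum_{l\ne0,k}|k-l|^{4a-4}|l|^{2a-2}\lesssim(1+|k|)^{2a-2}.
\]
In the first chaos component, $\hat z(t,l)$ is contracted with a factor $\hat z(r,-l)$ of $\hat y(t,k-l)$, and the remaining factor is $\hat z(r,k)$. The derivative and the time integral in $y$ contribute $|k-l|^{-1}$. So the $L^2(\Omega)$ norm of this component is at most
\[
C(1+|k|)^{a-1}\sum_{l\ne0,k}|k-l|^{-1}|l|^{2a-2}\lesssim(1+|k|)^{a-1}.
\]
By translation invariance we obtain $\E|\Theta_\lambda(t,x)|^2\lesssim\lambda^{2+4a}$ and $\E|(y\otimes z)_\lambda(t,x)|^2\lesssim\lambda^{2a}$.

Let $a<a'<\beta$. By hypercontractivity and Besov embedding, all moments of $\|\Theta(t)\|_{\cC^{-1-2a'}}$ and $\|(y\otimes z)(t)\|_{\cC^{-a'}}$ are bounded uniformly in $t$. The smoothing and exponential decay of $e^{tA}$ now bound $y$ in $L^m(\Omega;C(I;\cC^{1-2\beta}))$ for every $m$. As $1-2\beta>0$, this also controls $y\otimes y$, and hence $G=P\dv(y\otimes z+z\otimes y+y\otimes y)$.

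These estimates are multilinear in $z$. In the difference between levels $2N$ and $N$, one factor is $(S_{2N}-S_N)z$, whose variances are at most $CN^{-2(a-\beta_0)}|k|^{2a-2}$. With Proposition \ref{stokes}, the differences are therefore $O(N^{-\epsilon})$ in every $L^m(\Omega)$. They are summable over dyadic $N$.
\end{proof}

\begin{remark}\label{sharp}
For $\beta_0\ge\frac12$, that is $H\le\frac14$ when $\theta=0$, the variance of $\hat\Theta^N(t,k)$ diverges for $t>0$ and $k\ne0$. Indeed, the symmetrized coefficient that couples the modes $l$ and $k-l$ is a constant multiple of
\[
\frac{(l^\perp\cdot k)\,((k-2l)\cdot k)}{|l|\,|k-l|\,|k|}.
\]
It stays away from zero for large $l$ in a cone, and $\sum|l|^{4\beta_0-4}$ diverges on that cone.
\end{remark}

\section{The nonlinear auxiliary equation}
\subsection{$\frac14<H\le\frac12$: global solutions}
In this subsection $\beta_0<\frac12$ and the parameters are those of \eqref{par}. For an interval $I$ put
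\[
Y(I)=L^4(I\times\T)\cap L^2(I;\cH^\gamma).
\]
We call $v=\zeta+u$ a \emph{solution} of \eqref{NS} on $[0,T]$ if $u\in Y([0,T])$ is a mild solution of
\begin{equation}\label{aux}
\partial_tu=Au-B(u,u)-B(u,\zeta)-B(\zeta,u)-G,\qquad u(0)=v_0 .
\end{equation}
The products are defined by \eqref{bony}. The field $u^N=v^N-\zeta^N$ solves \eqref{aux} with data $(S_Nv_0,\zeta^N,G^N)$.

\begin{proposition}\label{stab}
Let $\zeta\in L^\infty(0,1;\cC^{-\beta})$, $G\in L^4(0,1;\cC^{-1-\beta})$ and $v_0\in\cB^{-1/2}_{44}$.

(i) Equation \eqref{aux} has a solution on some interval $[0,\tau]$. For any solution, $u-e^{tA}v_0$ is continuous with values in $\cH^0$.

(ii) Let $u$ be a solution on $I=[0,T]$, $T\le1$, and let $\tilde u$ be one with data $(\tilde v_0,\tilde\zeta,\tilde G)$. Then
\[
\|u-\tilde u\|_{Y(I)\cap C(I;\cH^0)}\le C\big(\|v_0-\tilde v_0\|_{\cH^0}+\|\zeta-\tilde\zeta\|_{L^\infty\cC^{-\beta}}+\|G-\tilde G\|_{L^4\cC^{-1-\beta}}\big),
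\]
where $C$ depends only on upper bounds for $\|u\|_Y$, $\|\tilde u\|_Y$ and $\|\zeta\|_{L^\infty\cC^{-\beta}}$.
\end{proposition}
\begin{proof}
Let $\|\cdot\|_*$ be the norm of $Y(I)\cap C(I;\cH^0)$, where $I=[0,\tau]$ and $\tau\le1$. We claim that, for some $\epsilon>0$,
\begin{equation}\label{mild}
\begin{gathered}
\|\cI B(u,\tilde u)\|_*\lesssim\|u\|_4\|\tilde u\|_4,\\
\|\cI[B(u,\zeta)+B(\zeta,u)+G]\|_*\lesssim\tau^\epsilon\big(\|u\|_Y\|\zeta\|_{L^\infty\cC^{-\beta}}+\|G\|_{L^4\cC^{-1-\beta}}\big).
\end{gathered}
\end{equation}
The first bound follows from the energy estimate for the heat equation and Ladyzhenskaya's inequality. In the second, \eqref{bony} splits the force into a part in $L^4\cB^{-1-\beta}_{4\infty}$ and a part in $L^2\cH^{\gamma-\beta-1}$.

The operator $e^{tA}$ maps $\cB^{-1-\beta}_{4\infty}$ to $\cB^{1/2}_{4\infty}\subset L^4\cap\cH^\gamma$ with norm $Ct^{-3/4-\beta/2}\in L^1(0,1)$. It maps the same space to $\cH^0$ with norm $Ct^{-(1+\gamma)/2}\in L^{4/3}(0,1)$. This handles the first part. The operator $\cI$ sends the second part to $C\cH^{\gamma-\beta}\cap L^2\cH^{1+\gamma-\beta}\subset L^m\cH^{1/2}$ for some $m>4$, and to $C\cH^0$ with a factor $\tau^{(\gamma-\beta)/2}$. This proves \eqref{mild}.

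We have $e^{tA}v_0\in Y([0,1])$, by the heat characterization of $\cB^{-1/2}_{44}$ and the embedding $\cB^{-1/2}_{44}\subset\cH^{\gamma-1}$. Its norm in $Y([0,\tau])$ tends to $0$ with $\tau$, so (i) follows by contraction.

For (ii), the difference $d=u-\tilde u$ satisfies
\[
d=d_0-\cI[B(d,u)+B(\tilde u,d)+B(d,\zeta)+B(\zeta,d)],
\]
where $\|d_0\|_*$ obeys the asserted bound. Divide $I$ into intervals $I_j$ on which $\|u\|_4$, $\|\tilde u\|_4$ and $|I_j|^\epsilon\|\zeta\|_{L^\infty\cC^{-\beta}}$ are small. Their number is controlled by the stated norms. By \eqref{mild},
\[
\|d\|_{Y(I_j)}\le\|d_0\|_*+\tfrac12\|d\|_{Y(I_j)}+C\sum_{i<j}\|d\|_{Y(I_i)} .
\]
Induction bounds $\|d\|_{Y(I)}$, and one more use of \eqref{mild} bounds $\|d\|_*$.
\end{proof}

We turn to the a priori estimate, which is deterministic. Let $T\le1$. Let $W,\zeta,\Theta,G$ be divergence free fields with zero mean in $C([0,T];C^\infty)$, such that
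\begin{equation}\label{zeta}
d\zeta=(A\zeta-\Theta)\,dt+dW .
\end{equation}
Let $K\ge1$ bound the three norms in \eqref{data} on $[0,T]$, and suppose that \eqref{line} holds for $I\subset[0,T]$. Let $u\in C^1([0,T];C^\infty)$ solve \eqref{aux}.

We measure $u$ by a family of norms. Let $\|a\|_E=\|\nabla a\|_2+\|a\|_4$. For $R\ge1$ put
\[
[u]_R=\inf_{u=u'+u''}\big(\|u'\|_E+R^{1/2}\|u''\|_4\big)+\sup_\mu\mu^{1/2}\|u_\mu\|_2 ,
\]
where $u'$ and $u''$ are divergence free with zero mean. This quantity is nondecreasing in $R$, and $\|u\|_Y\lesssim[u]_R$.

We call a pair $g\in C([0,T];C^\infty)$, $\psi\in C^\infty$ of divergence free fields with zero mean \emph{admissible} if
\[
\|\psi\|_{\cH^0}\le1,\qquad\Big|\int_0^T\la g,a\ra\,dt\Big|\le\|a\|_E,\qquad\|g_\lambda\|_{4/3}\le(R+\lambda)^{1/2}
\]
for all divergence free $a$ with zero mean and all $\lambda$. Then
\begin{equation}\label{dual}
[u]_R\lesssim\sup\Big\{\int_0^T\la u,g\ra\,dt:\ (g,0)\text{ admissible}\Big\}.
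\end{equation}
Indeed, the infimum in $[u]_R$ is a norm bounded by both $\|\cdot\|_E$ and $R^{1/2}\|\cdot\|_4$. By the Hahn--Banach theorem, it is attained at $u$ by a functional $g=Pg$ with $\|g\|_{4/3}\lesssim R^{1/2}$ that satisfies the second condition. Mollification in time and space preserves these two bounds. For the supremum in $[u]_R$, take a fixed small multiple of $g=\mu^{1/2}\Delta_\mu u_\mu/\|u_\mu\|_2$.

In the next two lemmas we assume
\begin{equation}\label{boot}
[u]_R\le R,\qquad K\le R^{1/2-\beta}.
\end{equation}
Set $\Lambda=R^{1/2}$, $\ell=S_R\zeta$ and $U=u+\ell$. We can write $u=u'+u''$ with
\begin{equation}\label{sizes}
\|u'\|_E\lesssim R,\qquad\|u''\|_4\lesssim\Lambda,\qquad\text{and we have}\quad\|\ell\|_\infty\lesssim KR^\beta\le\Lambda .
\end{equation}
For an admissible pair, let $\varphi\in C^1([0,T];C^\infty)$ solve the adjoint Oseen equation
\begin{equation}\label{adj}
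-\partial_t\varphi=A\varphi+B(U,\varphi)+g,\qquad\varphi(T)=\psi .
\end{equation}
Treating the drift as a force would give $\lambda^2\|\varphi_\lambda\|_{4/3}\lesssim R+\lambda^{1/2}$. The next lemma replaces $R$ by $R^{1/2}$.

\begin{lemma}\label{adjoint}
We have $\sup_t\|\varphi(t)\|_{\cH^0}+\|\nabla\varphi\|_2\lesssim1$ and, for every $\lambda$,
\begin{equation}\label{43}
\lambda^2\|\varphi_\lambda\|_{4/3}\lesssim(R+\lambda)^{1/2},\qquad
\|(\partial_t+u'\cdot\nabla)\varphi_\lambda\|_1\lesssim\frac R\lambda+(R+\lambda)^{1/2}.
\end{equation}
If $g=0$, then $\|\varphi(0)\|_{\cH^0}\le e^{-T}$.
\end{lemma}
\begin{proof}
Since $\la B(U,\varphi),\varphi\ra=0$, the energy identity gives
\[
\tfrac12\|\varphi(t)\|_{\cH^0}^2+\int_t^T\|\nabla\varphi\|_{L^2}^2\,dr\le\tfrac12+\|\varphi\|_E .
\]
The first claim follows by Ladyzhenskaya's inequality. The last follows from the same identity and Poincar\'e's inequality.

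Put $d=(R+\lambda)^{1/2}$. Applying $\Delta_\lambda$ to \eqref{adj} and using $P\varphi=\varphi$, we get
\begin{equation}\label{block}
-(\partial_t+u'\cdot\nabla+\Delta)\varphi_\lambda=F_1+F_2,
\end{equation}
where
\[
F_1(x)=\int\cK_\lambda(h)\big[(u'(x-h)-u'(x))\cdot\nabla\varphi(x-h)\big]dh,\qquad
F_2=g_\lambda+P\Delta_\lambda[(u''+\ell)\cdot\nabla\varphi].
\]
By \eqref{sizes},
\[
\|F_1\|_1\lesssim\lambda^{-1}\|\nabla u'\|_2\|\nabla\varphi\|_2\lesssim R/\lambda,\qquad\|F_2\|_{4/3}\lesssim d .
\]
So the second bound in \eqref{43} follows from the first.

Let $f$ be a component of $\varphi_\lambda$. Put $a=\|f\|_{4/3}$, $a_0=d/\lambda^2$ and $m=\lambda/d^2$. We must show $a\lesssim a_0$, so we may assume $a\ge a_0$. For $\epsilon>0$ define $\Psi$ by $\Psi(0)=\Psi'(0)=0$ and $\Psi''(r)=(|r|+\epsilon)^{-2/3}1_{\{|r|<m\}}$. Then $|\Psi'(r)|\le3\min(|r|,m)^{1/3}$ and $0\le\Psi(r)\lesssim|r|^{4/3}$.

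Multiply \eqref{block} by $\Psi'(f)$ and integrate. The transport term vanishes because $\dv u'=0$, and $\int\Psi(f(T))\,dx\lesssim1$. Letting $\epsilon\to0$, we obtain
\[
Q:=\iint_{0<|f|<m}|f|^{-2/3}|\nabla f|^2\lesssim1+m^{1/3}\frac{d^2}\lambda+d\,a^{1/3}\lesssim\lambda^2a_0a^{1/3}.
\]
In the last step we used $m^{1/3}d^2/\lambda=\lambda^2a_0^{4/3}=(d^2/\lambda)^{2/3}\ge1$.

By H\"older's inequality,
\[
\iint_{|f|<m}|\nabla f|^{4/3}\le Q^{2/3}a^{4/9}\lesssim\lambda^{4/3}(a_0a)^{2/3}.
\]
Since $\|f\|_2\lesssim\lambda^{-1}$, the set $\{|f|\ge m\}$ has measure at most $C(\lambda m)^{-2}=C(\lambda a_0)^4$. Therefore
\[
\iint_{|f|\ge m}|\nabla f|^{4/3}\lesssim\|\nabla f\|_2^{4/3}(\lambda a_0)^{4/3}\lesssim\lambda^{4/3}(a_0a)^{2/3}.
\]
Bernstein's inequality gives $\lambda a\lesssim\|\nabla f\|_{4/3}$. Hence $a^{4/3}\lesssim(a_0a)^{2/3}$, which is the claim.
\end{proof}

Next we bound the action of the low frequencies of the noise on $\varphi$.

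\begin{lemma}\label{noise}
We have $\big|\int_0^T\la\varphi,S_R\,dW\ra\big|\lesssim KR^{1-\delta}$.
\end{lemma}
\begin{proof}
We follow the flow of $b=S_\Lambda u$, and write $D_b=\partial_t+b\cdot\nabla$. By \eqref{sizes},
\begin{equation}\label{b}
\|b\|_4+\|\nabla b\|_2\lesssim R,\qquad\|u-b\|_2+\|u'-b\|_2\lesssim\Lambda .
\end{equation}
Equation \eqref{aux} gives
\[
D_bb=\Delta b+(1-S_\Lambda P)(b\cdot\nabla b)-S_\Lambda P\dv(u\otimes u-b\otimes b)-S_\Lambda[B(u,\zeta)+B(\zeta,u)+G].
\]
By \eqref{b} and \eqref{bony}, the four terms are bounded in $L^{4/3}$ by constant multiples of $\Lambda R$, $R^2$, $\Lambda^2R$ and $KR\Lambda^{1+\beta}$ respectively. With \eqref{boot} this yields
\begin{equation}\label{acc}
\|D_bb\|_1\lesssim R^2 .
\end{equation}

Only the blocks $\varphi_\lambda$ with $\lambda\le4R$ contribute to the integral. For these, put $q=\min(1,\Lambda/\lambda)\gtrsim R^{-1/2}$ and $\frac1p=\frac34-\frac\alpha2$. Lemma \ref{adjoint}, \eqref{b} and interpolation with $\|\varphi_\lambda\|_2\lesssim\lambda^{-1}$ give
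\begin{equation}\label{phi}
\|\varphi_\lambda\|_{4/3}\lesssim\frac q\lambda,\qquad\|\varphi_\lambda\|_p\lesssim\frac{q^{1-2\alpha}}\lambda,\qquad\|\varphi_\lambda(T)\|_{L^1}+\|D_b\varphi_\lambda\|_1\lesssim\frac R\lambda+\Lambda\lesssim\frac R{\lambda q}.
\end{equation}
Since $\|b\|_2\lesssim R$ and $8\alpha\le2$, H\"older's inequality gives also
\begin{equation}\label{phib}
\big\||b|^{2\alpha}\varphi_\lambda\big\|_1\lesssim R^{2\alpha}\frac q\lambda,\qquad\big\||b|^\alpha\varphi_\lambda\big\|_{4/3}\lesssim R^\alpha\frac{q^{1-2\alpha}}\lambda .
\end{equation}

Apply Lemma \ref{lagr} with $f=\varphi_\lambda$ and $\rho=S_RS_{2\lambda}W/(CK\lambda^{1+\eta})$. Inserting \eqref{acc}--\eqref{phib}, we find
\begin{align*}
K^{-1}\Big|\int_0^T\la\varphi_\lambda,S_R\,dW\ra\Big|\lesssim{}&\lambda^{\eta+\alpha}R^{\frac12+\alpha}+\lambda^{\eta+\alpha+\frac14}R^{\frac12+\alpha}q^{1-2\alpha}\\
&+\lambda^\eta R^{\frac12+\alpha}q^{-2\alpha}+\lambda^{\eta+\frac\alpha2+\frac14}R^{\frac12+\alpha}q^{1-2\alpha}.
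\end{align*}
The first line comes from $\kappa=\frac12$ and the second from $\kappa=\frac12-\alpha$.

The first and third terms are at most $CR^{\frac12+\beta}=CR^{1-2\delta}$. The fourth is at most the second. Since $\eta+3\alpha\le\frac32\beta<\frac34$, the second is largest at $\lambda=\Lambda$, where it equals
\[
R^{\frac58+\frac{\eta+3\alpha}2}\le R^{\frac58+\frac34\beta}=R^{1-\frac32\delta}.
\]
There are $O(1+\log R)$ values of $\lambda$, so the lemma follows.
\end{proof}

\begin{proposition}\label{apriori}
In the setting introduced at \eqref{zeta}, and without assuming \eqref{boot},
\[
\|u\|_{Y([0,T])}\lesssim\|u(0)\|_{\cH^0}+K^{1/\delta},\qquad
\|u(T)\|_{\cH^0}\le\big(e^{-T}+\tfrac1{10}\big)\|u(0)\|_{\cH^0}+CK^{1/\delta}.
\]
\end{proposition}
\begin{proof}
First assume \eqref{boot}, and put $h=\zeta-\ell$. By \eqref{aux} and \eqref{zeta},
\begin{gather*}
dU=\big(AU-B(U,U)+F\big)dt+S_R\,dW,\\
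F=B(\ell,\ell)-S_R\Theta-G-B(u,h)-B(h,u).
\end{gather*}
When we test against $\varphi$, the nonlinear term cancels with the drift in \eqref{adj}. Thus
\begin{equation}\label{identity}
\la U(T),\psi\ra+\int_0^T\la U,g\ra\,dt=\la U(0),\varphi(0)\ra+\int_0^T\la F,\varphi\ra\,dt+\int_0^T\la\varphi,S_R\,dW\ra .
\end{equation}

We claim that $F$ contributes at most $CKR^{\frac12+\beta}$. By Lemma \ref{adjoint}, its first three terms contribute at most constant multiples of
\[
\|\ell\|_\infty^2\lesssim KR^{\frac12+\beta},\qquad
K\sum_{\lambda\le4R}\lambda^{2\beta}\lesssim KR^{2\beta},\qquad
K\sum_\lambda\lambda^{\beta-1}(R+\lambda)^{\frac12}\lesssim KR^{\frac12}.
\]
The last two terms give sums of integrals of the form $\iint h_\lambda\,u\,\nabla\varphi$, where $\lambda>R/2$ and $\|h_\lambda\|_\infty\lesssim K\lambda^\beta$. Let $S=S_{\lambda/16}$. The product $(Su)(S\nabla\varphi)$ is orthogonal to $h_\lambda$. By \eqref{boot} and \eqref{43}, the rest of $u\,\nabla\varphi$ has $L^1$ norm at most
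\[
\|Su\|_4\|(1-S)\nabla\varphi\|_{4/3}+\|(1-S)u\|_2\|\nabla\varphi\|_2\lesssim R\lambda^{-1/2}.
\]
As $\beta<\frac12$, the sum over $\lambda>R/2$ is at most $CKR^{\frac12+\beta}$. This proves the claim.

Replacing $U$ by $u$ in \eqref{identity} costs at most $CKR^\beta+CK\sum_{\lambda\le4R}\lambda^\beta R^{1/2}\lesssim KR^{\frac12+\beta}$. With Lemma \ref{noise} we conclude that
\begin{equation}\label{key}
\Big|\la u(T),\psi\ra+\int_0^T\la u,g\ra\,dt-\la u(0),\varphi(0)\ra\Big|\lesssim KR^{1-\delta}.
\end{equation}
By \eqref{dual}, it follows that $[u]_R\lesssim\|u(0)\|_{\cH^0}+KR^{1-\delta}$.

Now let $R_0=C_0(\|u(0)\|_{\cH^0}+K^{1/\delta})$ with $C_0$ large. For $R\ge R_0$ the second condition in \eqref{boot} holds, and we have shown that
\[
[u]_R\le R\quad\Longrightarrow\quad[u]_R\le R/2 .
\]
Since $u$ is smooth, $[u]_R\le R$ for $R=2^jR_0$ with $j$ large. Since $[u]_{R/2}\le[u]_R$, descending induction on $j$ gives $[u]_{R_0}\le R_0$. This is the first estimate.

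Finally use \eqref{key} with $R=R_0$, $g=0$ and $\psi$ a unit vector parallel to $u(T)$. It gives
\[
\|u(T)\|_{\cH^0}\le e^{-T}\|u(0)\|_{\cH^0}+CKR_0^{1-\delta},
\]
and Young's inequality yields the second estimate.
\end{proof}

Let $K_n\ge1$ bound, for all $N$, the norms \eqref{data} of $(\zeta^N,\Theta^N,G^N)$ and the constant in \eqref{line} for $S_NW$ on $[n,n+1]$. By Lemma \ref{lines} and Proposition \ref{bil}, we can choose it so that $\sup_n\E K_n^m<\infty$ for every $m$.

\begin{theorem}[Global existence and uniqueness]\label{global}
Let $\theta+1-2H<\frac12$; for equation \eqref{initial} this is the range $\frac14<H\le\frac12$. On an event of probability one, for every $v_0\in\cB^{-1/2}_{44}$, equation \eqref{NS} has a unique solution $v=\zeta+u$ on every interval $[0,T]$, and $v\in C([0,\infty);\cB^{-1/2}_{44})$.

If $v_0\in\cH^0$, then $v^N\to v$ in $C([0,T];\cB^{-1/2}_{44})$ for every $T$, and
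\begin{equation}\label{unif}
\|u(t)\|_{\cH^0}\lesssim2^{-t}\|v_0\|_{\cH^0}+\sum_{0\le n\le t}2^{n-t}K_n^{1/\delta}.
\end{equation}
In particular, $\sup_{t\ge0}\E\|v(t)\|^m_{\cB^{-1/2}_{44}}<\infty$ for deterministic $v_0\in\cH^0$ and all $m<\infty$.
\end{theorem}
\begin{proof}
We work on the event where all the $K_n$ are finite and the convergence in Proposition \ref{bil} holds for all $n$. Uniqueness follows from Proposition \ref{stab}(ii). Continuity follows from Proposition \ref{stab}(i), because $\cH^0$ and $\cC^{-\beta}$ embed in $\cB^{-1/2}_{44}$.

Let $v_0\in\cH^0$. Apply Proposition \ref{apriori} to $u^N$ on the intervals $[n,n+T]$ with $T\le1$. Since $e^{-1}+\frac1{10}<\frac12$, the fields $u^N$ satisfy \eqref{unif}, and they are bounded in each $Y([n,n+1])$ uniformly in $N$. By Proposition \ref{stab}(ii), used on successive intervals, they form a Cauchy sequence in $Y([0,T])\cap C([0,T];\cH^0)$ for every $T$. By \eqref{mild} the limit solves \eqref{aux}, and it inherits \eqref{unif}.

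For general $v_0$, Proposition \ref{stab}(i) gives a solution up to a time $\tau>0$, with $u(\tau)\in\cH^0$. The preceding argument did not use $\zeta(0)=0$, so it continues the solution from time $\tau$.
\end{proof}

\begin{remark}
The data $\cB^\sigma_{pq}$ allowed in the local theorem of \cite{FO} satisfy $\sigma>-\frac12$ and $\sigma-\frac2p>-1$, so they lie in $\cB^{-1/2}_{44}$. Moreover, we used only translation invariance and upper bounds on variances. The theorem therefore remains true if the Fourier modes of $W$ are multiplied by any bounded even real sequence. For $H=\frac12$ this gives bounds uniform in time without the smallness assumption of \cite{HZ}.
\end{remark}

\subsection{$0<H\le\frac12$: local solutions}
Now we assume only $\beta_0<1$, and we drop the parameters \eqref{par}. Put $s=(1-\beta_0)/5$ and fix $\gamma\in(1-s,1)$. Because of Remark \ref{sharp}, we work with distributions on $\R\times\T$. All processes are extended by zero to $t<0$.

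In this subsection, blocks and paraproducts of space-time fields are parabolic: they are built from the multipliers $\vartheta(\sigma/\lambda^2)\vartheta(k/\lambda)$, where $\sigma$ is the time frequency. The operators $S_N$ still act in space only. The parabolic Besov spaces are $\bB^a_{pq}$, with $\bB^a_p=\bB^a_{p\infty}$ and $\bC^a=\bB^a_\infty$. The estimates \eqref{bony} hold in these spaces, and the embeddings are those of dimension $4$.

For a matrix field $F$ let
\[
JF(t)=-\int_{-\infty}^te^{(t-r)A}P\dv(F+F^{\mathsf T})(r)\,dr .
\]
On fields with spectrum in a parabolic annulus of size $\lambda$ (a ball if $\lambda=1$), $J$ is the convolution with a kernel $\mathcal J_\lambda$ such that
\begin{equation}\label{J}
\int(1+\lambda|h|)^\gamma|\mathcal J_\lambda(h)|\,dh\lesssim\lambda^{-1},\qquad|(t,x)|=|t|^{1/2}+|x| .
\end{equation}
Indeed, there $(\partial_t-A)^{-1}$ is $\lambda^{-2}$ times a convolution with a rescaled Schwartz function. The operator $P\dv$ is a sum over spatial frequencies $\mu\lesssim\lambda$ of kernels whose weighted norms are $O(\mu(\lambda/\mu)^\gamma)$. As $\gamma<1$, these add up to $O(\lambda)$. In particular, $J$ maps $\bB^a_p$ to $\bB^{a+1}_p$.

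Below, $M$ is a field of linear maps from vectors to matrices, and $JM$ is defined by $(JM)e=J(Me)$ for $e\in\R^2$.

\begin{lemma}\label{comm}
The operator $\mathsf C_Mf=J(Mf)-(JM)f$ satisfies $\|\mathsf C_Mf\|_{\bB^\gamma_p}\lesssim\|M\|_{\bC^{s-1}}\|f\|_{\bB^\gamma_p}$, uniformly in $1\le p\le\infty$.
\end{lemma}
\begin{proof}
Let $f_{<\lambda}=\sum_{\mu\le\lambda/16}f_\mu$. Then
\[
\mathsf C_Mf=\sum_\lambda\big[J(M_\lambda f_{<\lambda})-(JM_\lambda)f_{<\lambda}\big]+J(f\succeq M)-f\succeq JM .
\]
The term in brackets has spectrum of size $\lambda$ and equals
\[
\int\mathcal J_\lambda(h)\,M_\lambda(\cdot-h)\big(f_{<\lambda}(\cdot-h)-f_{<\lambda}\big)\,dh .
\]
By \eqref{J}, its $L^p$ norm is at most $C\lambda^{-\gamma-s}\|M\|_{\bC^{s-1}}\|f\|_{\bB^\gamma_p}$. Since $\gamma+s>1$, \eqref{bony} bounds $J(f\succeq M)$ in $\bB^{\gamma+s}_p$. Finally $JM\in\bC^s\subset L^\infty$, which bounds $f\succeq JM$ in $\bB^\gamma_p$.
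\end{proof}

Fix $c_0>0$ such that $\|\mathsf C_M\|\le\frac12$ whenever $\|M\|_{\bC^{s-1}}\le c_0$. For such $M$ define
\[
\mathsf R_M=(1-\mathsf C_M)^{-1},\qquad\mathsf G_Ma=(1+JM)\,\mathsf R_Ma .
\]
The operator $\mathsf R_M$ on $\bB^\gamma_p$ is bounded and Lipschitz in $M$. So is $\mathsf G_M:\bB^\gamma_p\to L^q$, whenever $\bB^\gamma_p\subset L^q$.

We first solve the equation driven by the high frequencies of the noise. Take $\omega\in C_c^\infty(-1,2)$ equal to $1$ on $[0,1]$, and $\varrho\in C_c^\infty(0,1)$ of integral $1$. Given $L$, let $z^{\rm lo}$ be the convolution in time of $S_Lz$ with $L^2\varrho(L^2\,\cdot)$. It is smooth in $(t,x)$ and vanishes for $t\le0$. For $N\ge L$ put $Z^N=\omega\,(S_Nz-z^{\rm lo})$, and define $V^N$, $\chi^N$ and $M^N$ by
\[
V^N=Z^N+\tfrac12J(\omega V^N\otimes V^N),\qquad\chi^N=JM^N,\qquad M^Ne=\omega V^N\otimes(e+\chi^Ne).
\]
The first equation is a Navier--Stokes equation with spatially smooth force, whose nonlinearity is multiplied by $\omega(t)$. The other two form a linear parabolic system for $\chi^N$. Hence the solutions are global and depend smoothly on $Z^N$.

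If $\|M^N\|_{\bC^{s-1}}\le c_0$, then
\begin{equation}\label{solve}
w=\mathsf G_{M^N}a\quad\text{solves}\quad w=a+J(\omega V^N\otimes w).
\end{equation}
Indeed, with $f=\mathsf R_{M^N}a$ we have $w=f+\chi^Nf=a+J(M^Nf)$ and $M^Nf=\omega V^N\otimes w$. The solution of this linear equation is unique in $L^q$, since $\omega V^N$ is bounded and supported in $0\le t\le2$.

\begin{proposition}\label{high}
With probability at least $1-CL^{-s}$, we have $\|M^N\|_{\bC^{s-1}}\le c_0$ for all $N\ge L$, and $\bM^N=(M^N,\omega V^N)$ converges in $\bC^{s-1}$.
\end{proposition}
\begin{proof}
Fix an even integer $r\ge4/s$, so that $\mathcal Z=\bB^{2s-1}_{rr}\subset\bC^{s-1}$. Define $p$ and $q$ by $\frac4p=\gamma+1-4s$ and $\frac4q=1-3s$. Then $2<p<q$ and
\[
\bB^{1+4s}_{22}\subset\bB^\gamma_p\subset L^q,\qquad\bB^\gamma_q\subset L^\infty .
\]
Set $Z^{L/2}=0$, $\bM^{L/2}=0$ and $\epsilon=L^{-s/2}$. For a fixed $N_*\ge L$ let
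\[
d^N=N^{s/2}(\bM^N-\bM^{N/2}),\qquad\cN=\Big(\sum_{L\le N\le N_*}\|d^N\|_{\mathcal Z}^r\Big)^{1/r}.
\]
Choose $c>0$ such that $\cN\le2c$ implies $\|M^N\|_{\bC^{s-1}}\le c_0$ for all $N\le N_*$. No constant below depends on $L$ or $N_*$.

\emph{Step 1: derivatives of $Z^N$.} Let $D$ be the derivative in a direction $h$ of the unit ball of the Cameron--Martin space of $w^H$. By \eqref{spec}, $\partial_th$ is bounded in $\dot H^{H-1/2}(\R;\cH^0)$. Multiplication by $1_{\{t>0\}}$ is bounded on this space, because $|H-\frac12|<\frac12$. So, by the Fourier transform,
\[
Dz=(\partial_t-A)^{-1}(-A)^{\theta/2}(1_{\{t>0\}}\partial_th)
\]
is bounded in $\bB^{2-\beta_0}_{22}=\bB^{1+5s}_{22}$. Apart from the factor $\omega$, the difference $Z^N-Z^{N/2}$ is obtained from $z$ by a multiplier bounded by $C((|\sigma|^{1/2}+|k|)/N)^s$. This is true also for $N=L$. Therefore
\begin{equation}\label{DZ}
\|DZ^N-DZ^{N/2}\|_{\bB^\gamma_p}\lesssim N^{-s},\qquad\|DZ^N\|_{\bB^\gamma_p}\lesssim\epsilon .
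\end{equation}

\emph{Step 2: derivatives of $d^N$ on the event $\{\cN\le2c\}$.} Differentiate the defining equations and use \eqref{solve}. Omitting $N$, we get $DV=\mathsf G_MDZ$. For $e\in\R^2$ put
\[
F_e=\omega\,DV\otimes(e+\chi e)\in L^q,\qquad f_e=\mathsf R_MJF_e\in\bB^\gamma_q .
\]
Then $D\chi\,e=(1+\chi)f_e$, and
\[
DM\,e=F_e+Mf_e=f_e\prec M+(F_e+f_e\succeq M).
\]
The last bracket is in $L^q$ by \eqref{bony}. The fields $f_e\in L^\infty$, $DV\in L^q$ and $F_e+f_e\succeq M\in L^q$ are linear in $DZ\in\bB^\gamma_p$, through operators that are bounded and Lipschitz in $M\in\bC^{s-1}$.

We take differences between the levels $N$ and $N/2$ and use \eqref{DZ}. With $a_N=\epsilon\|d^N\|_{\mathcal Z}+N^{-s/2}$ this gives, suppressing indices,
\[
Dd^N=f_1\prec d^N+f_2\prec M^{N/2}+f_3,\qquad\|f_1\|_\infty\lesssim\epsilon,\qquad\|f_2\|_\infty+\|f_3\|_q\lesssim a_N .
\]
Let $\Gamma^N_\lambda(t,x)=\sup_h|Dd^N_\lambda(t,x)|$, and let $\mathsf k_\lambda$ be the kernel of the parabolic block. Then, pointwise,
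\[
\Gamma^N_\lambda\lesssim\sum_{\lambda/8\le\mu\le8\lambda}|\mathsf k_\lambda|*\big(\epsilon|d^N_\mu|+a_N|M^{N/2}_\mu|\big)+a_N\lambda^{1-3s}.
\]
We use this bound for $t\in[-1,3]$. For other times $\Gamma^N_\lambda\lesssim a_N(\lambda|t|)^{-2}$, because $Dd^N$ is supported in $0\le t\le2$ and has norm $O(a_N)$ in $\bC^{-1}$. Summing, we obtain
\begin{equation}\label{grad}
\sum_{N,\lambda}\lambda^{(2s-1)r}\|\Gamma^N_\lambda\|_r^r\lesssim\sum_Na_N^r\lesssim\epsilon^r .
\end{equation}
In particular, $|D\cN|\lesssim\epsilon$ on $\{\cN\le2c\}$.

\emph{Step 3: concentration.} We use the Gaussian Poincar\'e inequality (see \cite{Pi}),
\[
\E|F-\E F|^m\le C_m\E\sup_h|DF|^m,\qquad 2\le m<\infty .
\]
Let $\pi$ be a smooth function equal to $1$ on $[0,c]$ and to $0$ on $[2c,\infty)$, and take $F=\pi(\cN)\,d^N_\lambda(t,x)$.

Spatial translations and the reflection $z(t,x)\mapsto-z(t,-x)$ preserve both the law of $z$ and the value of $\cN$. The reflection sends $\chi^N$ to $\chi^N(t,-x)$ and $\bM^N$ to $-\bM^N(t,-x)$. So $\E F$ is both constant and odd in $x$, and $\E F=0$. Moreover,
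\[
\sup_h|DF|\lesssim1_{\{\cN\le2c\}}\big(\Gamma^N_\lambda+\epsilon|d^N_\lambda|\big).
\]
We apply the inequality with $m=r$, integrate in $(t,x)$, and sum with the weights of \eqref{grad}. This gives $\E[\pi(\cN)\cN]^r\lesssim\epsilon^r$. We also apply it with $m=2$ to $\cN\wedge2c$. Thus
\begin{equation}\label{gap}
\mathbb P(c/2\le\cN\le c)\lesssim\epsilon^r,\qquad\operatorname{Var}(\cN\wedge2c)\lesssim\epsilon^2 .
\end{equation}

These bounds hold uniformly if $z$ is replaced by $\kappa z$ with $0\le\kappa\le1$. The mean of $\cN\wedge2c$ is continuous in $\kappa$ and vanishes at $\kappa=0$. For large $L$ it cannot take the value $3c/4$, since Chebyshev's inequality would then contradict the first bound in \eqref{gap}. So at $\kappa=1$ the mean is less than $3c/4$, and $\mathbb P(\cN>c)\lesssim\epsilon^2$. As $\cN$ increases with $N_*$, letting $N_*\to\infty$ completes the proof.
\end{proof}

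\begin{theorem}[Local existence]\label{local}
Let $\theta+1-2H<1$; for equation \eqref{initial} this allows every $0<H\le\frac12$. Let $v_0\in\cH^0\cap L^{p_0}(\T)$ for some $p_0>2$. Almost surely there is $\tau>0$ such that the whole sequence $v^N$ converges in the sense of distributions on $(-\infty,\tau)\times\T$. The limit $v$ solves \eqref{NS} with $B(v,v):=\lim_NB(v^N,v^N)$.
\end{theorem}
\begin{proof}
Choose $\gamma\in(1-s,1)$ with $2/\gamma\le p_0$. Almost surely the conclusion of Proposition \ref{high} holds for some $L$, which we fix. Put $\nu=(1-\gamma)/2$ and define new exponents by
\[
\frac4p=\gamma+1-\nu,\qquad\frac4q=1-\frac{3\nu}4,\qquad\frac4m=2-\nu .
\]
Then $\gamma<\frac2p<1$ and $\frac2q<\frac1m$. Moreover, $\bB^1_m\subset\bB^\gamma_p\subset L^q$.

Let $a^N=\omega\,(1_{\{t>0\}}e^{tA}S_Nv_0+z^{\rm lo})$. The part of $1_{\{t>0\}}e^{tA}v_0$ at spatial frequency $\mu$ has $L^p$ norm at most $C\mu^{-2/p}\|v_0\|_{L^p}$. Its increment under a space-time shift $h$ with $\mu|h|\le1$ gains a factor $(\mu|h|)^{2/p}$. So its $\bB^\gamma_p$ norm is at most $C\mu^{\gamma-2/p}\|v_0\|_{L^p}$, which is summable in $\mu$. Since $p<p_0$, the sequence $a^N$ converges in $\bB^\gamma_p$.

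Consider in $L^q(\R\times\T)$ the equation
\[
w=\mathsf G_{M^N}\big[a^N+\tfrac12J(1_{[0,\tau]}\,w\otimes w)\big].
\]
By H\"older's inequality,
\[
\|J(1_{[0,\tau]}\,w\otimes\tilde w)\|_{\bB^\gamma_p}\lesssim\tau^{\frac1m-\frac2q}\|w\|_q\|\tilde w\|_q .
\]
Hence, for some $\tau\in(0,1]$ independent of $N$, the right-hand side is a contraction on a fixed ball. The fixed points $w^N$ converge in $L^q$, because $M^N$ and $a^N$ converge.

By \eqref{solve}, $V^N+w^N$ is a mild solution in $L^4([0,\tau]\times\T)$ of the equation that defines $v^N$. Such solutions are unique, by the first bound in \eqref{mild}. So $v^N=V^N+w^N$ up to time $\tau$, and it converges. The equation then shows that $B(v^N,v^N)$ converges too.
\end{proof}

\begin{remark}
We do not know whether these solutions are global when $H\le\frac14$. The following heuristic, which is not a proof, suggests that they need not be for small $H$. A flow of size $R$ strains about $R$ modes, those with $|k|\lesssim R^{1/2}$, and can draw energy from them. It sweeps them at a time frequency of order $R^{3/2}$, at which the noise gives each of them a power $R^{\frac32(1-2H)}$. The total power $R^{\frac52-3H}$ exceeds the dissipation $R^2$ when $H<\frac16$.
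\end{remark}

\appendix
\section{Auxiliary result}
The following lemma turns a bound along straight lines into a bound along a flow.

\begin{lemma}\label{lagr}
Let $0<\alpha<\frac12$. Let $\rho$ be a continuous vector field on $[0,T]\times\T$, with spatial spectrum in $\{|k|\le4\lambda\}$, such that
\[
\Big|\int_I\rho(d\tau,x+\tau c)\Big|\le|I|^{1/2}\big(|I|^{-1}+\lambda|c|\big)^\alpha
\]
for all intervals $I\subset[0,T]$ and all $x,c\in\R^2$. Let $b,f\in C^1([0,T];C^\infty)$ with $\dv b=0$, and let $D_b=\partial_t+b\cdot\nabla$. Then
\[
\Big|\int_0^T\la f,d\rho\ra\Big|\lesssim\sum_{(\kappa,F)}\Big[\|fF^{1/\kappa}\|_1^\kappa\big(\|f(T)\|_{L^1}+\|D_bf\|_1\big)^{1-\kappa}+\|fF\|_{\frac2{1+\kappa}}\big(\lambda\|D_bb\|_1\big)^{\frac{1-\kappa}2}\Big],
\]
where the sum is over the two pairs $(\kappa,F)=\big(\frac12,(\lambda|b|)^\alpha\big)$ and $(\kappa,F)=\big(\frac12-\alpha,1\big)$.
\end{lemma}
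\begin{proof}
Let $X$ be a trajectory of $b$, and regard $f$ and $F$ as functions of time along it. Then $X'=b$, $X''=D_bb$ and $f'=D_bf$. The flow preserves Lebesgue measure. So $\int_0^T\la f,d\rho\ra$ is the integral of $\int_0^Tf\cdot\rho(d\tau,X)$ over the starting point $X(0)$. By H\"older's inequality in the starting point, it is enough to prove the estimate for a single trajectory, with norms in time only.

Let $m=|f|+\epsilon$ with $\epsilon>0$. Starting from $t_0=0$, let $t_{j+1}$ be the largest $t\le T$ such that
\begin{equation}\label{stop}
\int_{t_j}^t|f'|\le\frac{m(t_j)}2\qquad\text{and}\qquad\lambda(t-t_j)\int_{t_j}^t|X''|\le1 .
\end{equation}
This gives a finite partition, since $m\ge\epsilon$ and $f'$, $X''$ are bounded. On $I=[t_j,t_{j+1}]$ the function $m$ is comparable to $m_I=m(t_j)$.

Let $c$ be a value of $X'$ on $I$ of smallest modulus, and write $X(\tau)=x(\tau)+\tau c$. By \eqref{stop}, $\int_I|x'|\le1/\lambda$. Put $\Gamma(t,x)=\int_{t_j}^t\rho(d\tau,x+\tau c)$. Then
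\[
\int_If\cdot\rho(d\tau,X)=f(t_{j+1})\cdot\Gamma(t_{j+1},x(t_{j+1}))-\int_I\big(f'\cdot\Gamma+f\cdot(x'\cdot\nabla)\Gamma\big)(\tau,x(\tau))\,d\tau .
\]
By the hypothesis and Bernstein's inequality, $|\Gamma|+\lambda^{-1}|\nabla\Gamma|\lesssim|I|^{1/2}(\lambda|c|)^\alpha+|I|^{1/2-\alpha}$ on $I\times\T$. Hence
\[
\Big|\int_If\cdot\rho(d\tau,X)\Big|\lesssim\sum_{(\kappa,F)}a_I,\qquad a_I=|I|^\kappa\,m_I\inf_IF .
\]

Fix $(\kappa,F)$. On every interval we have
\begin{equation}\label{aI}
a_I\lesssim\Big(\int_ImF^{1/\kappa}\Big)^\kappa m_I^{1-\kappa}.
\end{equation}
On the last interval we use \eqref{aI} with $m_I\le\epsilon+|f(T)|+\int_0^T|f'|$. On every other interval, one of the conditions \eqref{stop} is an equality. If it is the first, we use \eqref{aI} with $m_I=2\int_I|f'|$. If it is the second, then $|I|^\kappa=|I|^{\frac{1+\kappa}2}(\lambda\int_I|X''|)^{\frac{1-\kappa}2}$, so
\[
a_I\lesssim\Big(\int_I(mF)^{\frac2{1+\kappa}}\Big)^{\frac{1+\kappa}2}\Big(\lambda\int_I|X''|\Big)^{\frac{1-\kappa}2}.
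\]
We sum over the intervals by H\"older's inequality and let $\epsilon\to0$.
\end{proof}

\end{document}
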